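# A short proof that high mobility makes up for low transmission power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementi, Pasquale and Silvestri studied $n$ nodes performing stationary random walks with move radius $\rho\ge c\sqrt{\log n}$ in a square of area $n$. They proved that, even with a large constant transmission radius, flooding takes $O(\sqrt n/\rho+\log n)$ steps with high probability. We give a short, self-contained proof of this theorem. It consists of a union bound and two one-step expectation estimates, and it uses no concentration inequality.

## 1. The theorem

Let $V=[0,\sqrt n]^2\cap(\epsilon\mathbb Z)^2$. For $x\in V$, let $\Gamma(x)$ be the set of points of $V$ within Euclidean distance $\rho$ of $x$. Each node $u\in[n]$ performs a random walk $X_u(0),X_u(1),\dots$, stepping from $x$ to a uniformly random point of $\Gamma(x)$. The walks are independent, and each starts from the stationary distribution
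$$\pi(x)=\frac{|\Gamma(x)|}{\sum_{z\in V}|\Gamma(z)|}.$$

Initially only a source $s$ is informed. In each step all nodes move, and then the informed nodes transmit to distance $r$. Thus the informed sets are $I_0=\{s\}$ and
$$I_t=\{v:\ \|X_v(t)-X_u(t)\|\le r\ \text{ for some }u\in I_{t-1}\}.$$
The *flooding time* is the first $t$ with $I_t=[n]$. This is the stationary geometric Markovian evolving graph model of [1].

**Theorem.** *Let $p=1/648$, $r_0=6/p$ and $c=12/p$. Suppose that $n\ge2$,*
$$r\ge r_0,\qquad c\sqrt{\ln n}\le\rho\le\sqrt n,\qquad 0<\epsilon\le\rho/4 .$$
*Put $k=\lceil 3\sqrt n/\rho\rceil$ and $m=\lceil(8/p)\ln n\rceil$. With probability at least $1-3/n^2$, the flooding time from every source is at most*
$$T=k+2m=O\!\left(\frac{\sqrt n}{\rho}+\log n\right).$$

This is Theorem 1 of [1], with explicit constants, which we have not optimized. The condition $\rho\le\sqrt n$ is a standing assumption of [1]. That paper tacitly takes the resolution $\epsilon$ to be small, and the companion paper [3] specifies $\epsilon\le1$. Our condition $\epsilon\le\rho/4$ is weaker.

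## 2. Previous work and what is new

The theorem is due to Clementi, Pasquale and Silvestri [1]; see also the journal version [2]. Theirs is the only proof I know. My comparisons refer to [1], as I have not seen the full text of [2].

Related results concern other regimes or give other bounds. The expansion argument of [3] needs $r=\Omega(\sqrt{\log n})$. The general bound of [4] is in terms of the mixing time, which here has order $n/\rho^2$. For nearest-neighbour walks, Kesten and Sidoravicius [5] proved linear speed and Gracar and Stauffer [6] obtained the tight flooding time, both by multi-scale analysis. The recent paper [7] treats diffusions with instantaneous transmission through connected components.

The proof in [1] has twelve lemmas and follows the number of informed nodes in a box of side $\Theta(\rho)$. Making that number grow requires a density lemma, the method of bounded differences, and Chernoff bounds conditioned on the density event. The number can also fall, so the initial "bootstrap" phase needs an analysis of almost-increasing processes, with separate cases according to the current size.

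What is new here is the proof. Two observations make all of those tools unnecessary.

1. **Treat small cells as vertices and moving nodes as edges.** By stationarity, the $n$ moves made in one step are independent, identically distributed edges. A union bound shows that any two large sets of cells in adjacent boxes are joined by an edge. This event does not mention the message. On this event, propagation from box to box is deterministic.

2. **Bootstrap with the total number of informed nodes.** This number never falls. While uninformed nodes occupy cells making up half of every box, each informed node has a constant chance of informing a new node on its own. So $1/|I_t|$ contracts in expectation, and this situation lasts only $O(\log n)$ steps. The same estimate works for every value of $|I_t|$.

From [1] I keep the two-scale partition, the outline "start, spread, finish", and the idea of the finishing step (Lemma 3). The union bound over pairs of sets is the classical argument for expansion of random graphs, going back at least to Pinsker [8]. Counting collision-free transmissions and using a reciprocal as a potential are also standard devices. No external result is used in the proof.

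## 3. Boxes and cells

Partition the square into $k\times k$ congruent square *boxes*. Since $3\sqrt n/\rho\le k\le4\sqrt n/\rho$, their side $L$ lies in $[\rho/4,\rho/3]$. Two boxes are *adjacent* if they are equal or share a side or a corner. Points in adjacent boxes are within distance $2\sqrt2L\le\rho$.

Partition each box into $K=\lceil\rho/(2r)\rceil^2$ congruent square *cells*. Points in one cell are within distance $r$, and $K\le\rho^2/(2r^2)+2$.

We regard boxes and cells as subsets of $V$, so a cell may be empty. We use two definitions.

- A **half** of a box $S$ is a union of cells of $S$ containing *at least* $|S|/2$ points.
- A union of cells is **thick** if it contains a half of every box.

Let $\Delta=\max_x|\Gamma(x)|$. Since $\epsilon\le\rho/4\le L$, we have
$$\Delta\le\Big(\frac{2\rho}{\epsilon}+1\Big)^2\le\Big(\frac{9\rho}{4\epsilon}\Big)^2,\qquad |S|\ge\Big\lfloor \frac L\epsilon\Big\rfloor^2\ge\Big(\frac{\rho}{8\epsilon}\Big)^2\quad\text{for every box }S.$$
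So every half has at least $\Delta/648=p\Delta$ points. A node can step to any point of its own box. Hence, for every $x\in V$ and every thick set $R$,
$$\mathbf P\big(X_u(t)\in R\mid X_u(t-1)=x\big)\ge p.\tag{1}$$

For the same reason each box has at most $\Delta$ points, so $|V|\le k^2\Delta$. If $\|x-y\|\le\rho$, a stationary step goes from $x$ to $y$ with probability $\pi(x)/|\Gamma(x)|=1/\sum_z|\Gamma(z)|$. Hence, if $A$ and $B$ are halves of adjacent boxes,
$$\mathbf P\big(X_u(t-1)\in A,\ X_u(t)\in B\big)=\frac{|A||B|}{\sum_z|\Gamma(z)|}\ge\frac{(p\Delta)^2}{k^2\Delta^2}\ge\frac{p^2\rho^2}{16n}.\tag{2}$$

## 4. The proof

Let $\mathcal G$ be the following event:

> For every $1\le t\le T$ and all halves $A,B$ of adjacent boxes, some node is in $A$ at time $t-1$ and in $B$ at time $t$.

**Lemma 1.** $\mathbf P(\mathcal G)\ge1-n^{-3}$.

*Proof.* By (2) and the independence of the nodes, a given triple $(t,A,B)$ fails with probability at most $e^{-p^2\rho^2/16}$. There are at most $T\cdot9k^2\cdot4^K$ triples. Since $r\ge6/p$, we have $4^K\le16e^{\rho^2/r^2}\le16e^{p^2\rho^2/36}$. The hypotheses also give $T\le n$ and $144k^2\le n$. So $\mathcal G$ fails with probability at most
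$$n^2\exp\!\Big(\frac{p^2\rho^2}{36}-\frac{p^2\rho^2}{16}\Big)=n^2\exp\!\Big(-\frac{5p^2\rho^2}{144}\Big)\le n^{-3},$$
where the last step uses $p^2\rho^2\ge144\ln n$. ∎

Now fix a source. For $t\ge1$, define two sets from the positions at time $t$:

- the *covered* set $C_t$ is the union of the cells containing a node of $I_{t-1}$;
- the *waiting* set $W_t$ is the union of the cells containing a node outside $I_t$.

Every node in a covered cell belongs to $I_t$. Therefore
$$C_t\cap W_t=\emptyset.\tag{3}$$

Let $\mathcal F_t$ be the history of all positions up to time $t$. Given $\mathcal F_{t-1}$, the moves of step $t$ are independent. In each of the next two lemmas we reveal the move of one node last and apply (1).

**Lemma 2.** $\mathbf P(W_1,\dots,W_m\text{ are all thick})\le n(1-p/2)^m$.

*Proof.* Condition on $\mathcal F_{t-1}$ and write $I=I_{t-1}$. For $u\in I$, let $R_u$ be the union of the cells that at time $t$ contain a node outside $I$ but no node of $I\setminus\{u\}$. The set $R_u$ does not depend on the move of $u$. By (3), it contains $W_t$.

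Let $\xi_u$ be the indicator that $X_u(t)\in R_u$. If $\xi_u=1$, then $u$ is the only member of $I$ in its cell, and it informs a new node in that cell. Different such $u$ are in different cells, so
$$|I_t|\ge|I|+\sum_{u\in I}\xi_u .$$
Apply the inequality $1/(1+x)\le1-x/2$, valid on $[0,1]$, to the average of the $\xi_u$. Since $W_t\subseteq R_u$, this gives
$$\mathbf 1[W_t\text{ thick}]\,\frac{|I|}{|I_t|}\ \le\ \frac1{|I|}\sum_{u\in I}\mathbf 1[R_u\text{ thick}]\Big(1-\frac{\xi_u}2\Big).$$

To bound the term for $u$, reveal all the other moves first. If $R_u$ is not thick, the term is $0$. If it is thick, then $\xi_u=1$ with probability at least $p$, by (1). Either way the term has expectation at most $1-p/2$. Thus
$$\mathbf E\Big[\mathbf 1[W_t\text{ thick}]\,\frac{|I_{t-1}|}{|I_t|}\ \Big|\ \mathcal F_{t-1}\Big]\le1-\frac p2 .$$

Take the product of these random variables over $t=1,\dots,m$. The ratios telescope, and successive conditioning gives
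$$\mathbf E\Big[\frac{\mathbf 1[W_1,\dots,W_m\text{ all thick}]}{|I_m|}\Big]\le\Big(1-\frac p2\Big)^m .$$
The lemma follows because $|I_m|\le n$. ∎

**Lemma 3.** $\mathbf P(C_{T-m+1},\dots,C_T\text{ are all thick and }I_T\ne[n])\le n(1-p)^m$.

*Proof.* Fix a node $v$, and let $E_t$ be the event that $C_t$ is thick and $v\notin I_t$. Condition on $\mathcal F_{t-1}$. If $v\in I_{t-1}$, then $E_t$ is impossible. Otherwise $C_t$ is determined by the moves of the other nodes. If it is thick, then by (1) $v$ lands in it, and becomes informed, with probability at least $p$.

So $\mathbf P(E_t\mid\mathcal F_{t-1})\le1-p$, and hence $\mathbf P(E_{T-m+1}\cap\dots\cap E_T)\le(1-p)^m$. Sum over $v$. ∎

**Proof of the Theorem.** Since $pm\ge8\ln n$, each of the events in Lemmas 2 and 3 has probability at most $n^{-3}$. So, with probability at least $1-(2n+1)n^{-3}\ge1-3/n^2$, the event $\mathcal G$ holds and neither of those two events occurs for any source. Assume this and fix a source. The rest of the argument is deterministic.

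Call a box $S$ *clear at time $t$* if $S\setminus W_t$ is a half of $S$. The event of Lemma 2 does not occur, so $W_\tau$ is not thick for some $1\le\tau\le m$. Hence some box $S_0$ is clear at time $\tau$.

Suppose that $S$ is clear at time $t-1$, where $t\le T$, and let $S'$ be adjacent to $S$. Every node in the half $A=S\setminus W_{t-1}$ at time $t-1$ belongs to $I_{t-1}$, so it lies in $C_t$ at time $t$. Thus no node moves from $A$ to $S'\setminus C_t$. By $\mathcal G$, the set $S'\setminus C_t$ is not a half of $S'$. Therefore $C_t$ contains a half of $S'$, and by (3) $S'$ is clear at time $t$.

For every $i\ge k$, every box can be reached from $S_0$ in exactly $i$ steps between adjacent boxes, because a box is adjacent to itself. By induction along these paths, $C_t$ is thick whenever $\tau+k\le t\le T$. Since $\tau+k\le T-m$, the sets $C_{T-m+1},\dots,C_T$ are all thick. The event of Lemma 3 does not occur, so $I_T=[n]$. ∎

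**Remark.** We never condition on $\mathcal G$ when estimating a probability. It holds for all pairs of halves at once, so it applies to halves that depend on the flooding process. Lemma 1 is the only lemma that needs stationarity or the lower bounds $r\ge r_0$ and $\rho\ge c\sqrt{\ln n}$.
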